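\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}

\title{On the classification of solutions of separation of variables type for the incompressible 2D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the solutions of the 2 dimensional Euler equations whose Lagrangian map is a finite sum of products of functions of time and functions of the labels. Saleva and Tuomela treated sums of at most four terms and conjectured that longer sums give nothing new. We prove this conjecture. The classification holds near every particle and for all times, and the map need only be $C^1$ in the labels. It is global if the map is real analytic in the labels. Examples show that it is not global for $C^\infty$ maps and that it fails even locally for Lipschitz maps.
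\end{abstract}

\section{Introduction}

In the Lagrangian framework a plane flow is given by the position $\varphi(z,t)$ at time $t$ of the particle with label $z$. The classical explicit solutions of Gerstner and Kirchhoff \cite{G,K} are of the separation of variables type: $\varphi(z,t)=A(t)v(z)$, where $A$ is a $2\times k$ matrix. So is their common generalization by Abrashkin and Yakubovich \cite{AY}. These flows admit labels in which $\varphi$ is harmonic, and flows with this property were studied by Aleman and Constantin \cite{AC} and classified by Constantin and Mart\'in \cite{CM}. Mart\'in and Tuomela \cite{MT} then constructed separated solutions without assuming harmonicity.

Saleva and Tuomela \cite{ST} analyzed the cases $k\le4$ systematically. They arrived at four families: one with $k=3$, which contains Kirchhoff's solution, and three with $k=4$, called elliptic, hyperbolic and parabolic. For $k>4$ their equations for $A$ are overdetermined, and they conjectured that no further solutions exist. They later applied the method in three dimensions \cite{ST2} and to the Euler--Boussinesq equations \cite{ST3}. In \cite{ST2} the completeness of the two dimensional list is still described as probable, and we know of no proof even for $k=5$.

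Below we prove the conjecture for all $k$. Near each particle a separated solution is of one of two types. Either it is a parallel shear carried by an affine flow, or in a uniformly rotating frame all particles obey the same equation $\psi_{tt}=\kappa\psi$. The first type is the family with $k=3$. The second gives the three families with $k=4$, according to the sign of $\kappa$. Like the analysis in \cite{ST} the result is local in the labels, and we show that this is unavoidable: on a disc there are smooth solutions that need any prescribed number $k\ge2$ of terms. For real analytic $v$ the result is global.

Normal forms for the constraints on the minors of $dv$, which are the tool of \cite{ST}, are hard to obtain for large $k$. Instead we take the differential $d\varphi$ as the unknown, as Yakubovich and Zenkovich did \cite{YZ}. For a fixed particle it is a function of time which lies in a finite dimensional algebraic set. The key observation is that, up to a rotation and a finite ambiguity, a point of this set is determined by its vorticity. The fact that $d\varphi$ is closed then leads either to the two types or to a bilinear equation on a compact Riemann surface, which has no further solutions. The proof uses neither the classification in \cite{ST} nor computer algebra.

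Section 2 contains background material. In Section 3 we state the main theorem and study the two types. Sections 4 and 5 treat the time dependence and the spatial dependence of $d\varphi$, and Section 6 the equation on the Riemann surface. The proof is completed in Section 7, and the counterexamples are in Section 8.

\section{Preliminaries}

\subsection{Notation}
We identify $\R^2$ with $\C$. Partial derivatives are denoted by subscripts. The symbol $\langle\cdots\rangle$ means the linear span with constant complex coefficients. A continuous 1-form is called closed if it is closed in the sense of distributions. Throughout, $D\subset\R^2$ is a connected open set and $I$ is an open interval. We move the origin of time whenever convenient.

\subsection{Semialgebraic sets}
\label{semi}
A \emph{Nash function} on an interval is a function whose real and imaginary parts are real analytic and algebraic. It has finitely many zeros unless it vanishes identically. Finitely many Nash functions can always be regarded as meromorphic functions on one compact Riemann surface.

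We need the following standard facts \cite{BCR}. Polynomial images of semialgebraic sets are semialgebraic, and a semialgebraic subset of $\R$ is a finite union of points and intervals. Suppose that $Q\subset\R\times\R^n$ is semialgebraic and has finite fibers over $\R$, and let $q_0\in Q$ lie over $\zeta_0$. Then for every small $\varepsilon>0$ the point $q_0$ has a neighborhood in $Q$ which consists of $q_0$ and finitely many disjoint graphs of Nash maps. Each graph lies over $(\zeta_0-\varepsilon,\zeta_0)$ or $(\zeta_0,\zeta_0+\varepsilon)$ and tends to $q_0$.

\subsection{Euler equations}
Let $\varphi:D\times I\to\C$ satisfy $\det(d\varphi)\neq0$, where $d$ is the differential in the labels. The formula $\varphi_t=u(\varphi,t)$ locally defines a velocity field. It is classical that $u$ locally solves
\[
u_t+u\nabla u+\nabla p=0,\qquad \nabla\cdot u=0
\]
if and only if $\det(d\varphi)$ and the vorticity $\zeta$ are independent of time for each label; compare \cite[Section 2.3]{ST}. In this case we call $\varphi$ a \emph{solution}. In the basis $d\varphi,d\bar\varphi$ the first coefficient of $d\varphi_t$ is $(\nabla\cdot u+i\zeta)/2$. Hence $\varphi$ is a solution exactly when
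\begin{equation}
d\varphi_t=\tfrac i2\,\zeta\,d\varphi+\sigma\,d\bar\varphi
\label{first}
\end{equation}
with $\zeta=\zeta(z)$ real and $\sigma=\sigma(z,t)$ complex. Differentiating once more gives
\begin{equation}
d\varphi_{tt}=q\,d\varphi+\sigma_t\,d\bar\varphi,\qquad q=|\sigma|^2-\zeta^2/4 .
\label{second}
\end{equation}
We often use $w=\varphi(\cdot,0)$ as a local coordinate and write $d\varphi=\alpha\,dw+\beta\,d\bar w$. The conditions for a solution then read
\begin{equation}
\alpha|_{t=0}=1,\quad \beta|_{t=0}=0,\quad |\alpha|^2-|\beta|^2=1,\quad \alpha_t\bar\alpha-\beta_t\bar\beta=\tfrac i2\,\zeta .
\label{K}
\end{equation}
A solution is \emph{affine} if $\alpha$ and $\beta$ depend only on time.

\section{General formulation of the problem}

We consider solutions of the form
\begin{equation}
\varphi(z,t)=A(t)v(z),\qquad A\in C^2(I,\R^{2\times k}),\quad v\in C^1(D,\R^k),
\label{sep}
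\end{equation}
with $k$ arbitrary. The \emph{rank} of $\varphi$ on $U\subset D$ is the dimension of the real span of the functions $\varphi(z,\cdot)-\varphi(z',\cdot)$, where $z,z'\in U$. It is the least number of terms needed in \eqref{sep} on $U$ when a translation $x_0(t)$ is ignored. It does not change under relabelling or under rotations of the frame.

Let $U\subset D$ be open and connected. We say that a solution is
\begin{itemize}
\item of \emph{shear type} on $U\times I$ if there is a time independent vector field $\xi$ on $U$ such that $d\varphi(\xi)$ is a nonzero function of time alone;
\item of \emph{oscillator type} on $U\times I$ if there are real constants $\omega,\kappa$ such that
\[
\varphi=x_0(t)+e^{i\omega t}\psi\qquad\text{and}\qquad \psi_{tt}=\kappa\psi .
\]
\end{itemize}
Our main result is the following.

\begin{theorem}
Let $\varphi$ be a solution of the form \eqref{sep}. Every point of $D$ has a connected neighborhood $U$ such that $\varphi$ is of shear type or of oscillator type on $U\times I$. In particular its rank on $U$ is at most $4$. If $v$ is real analytic, one can take $U=D$.
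\label{main}
\end{theorem}

We first identify the two types with the families of \cite{ST} and give criteria for recognizing them.

\subsection{Shear type}
Write $d\varphi(\xi)=r(t)e^{i\theta(t)}$, scale $\xi$ so that $r(0)=1$, and use the labels $z_1+iz_2=e^{-i\theta(0)}w$. Then $\varphi_{z_1}=re^{i\theta}$. Since $\det(d\varphi)=1$, we have $\varphi_{z_2}=e^{i\theta}(rg+i/r)$, where $g$ is real and vanishes at $t=0$. The vorticity is $\zeta=2\theta'-r^2g_t$. Thus $g=a_1+a_2\zeta$, where
\[
a_1'=2\theta'/r^2,\qquad a_2'=-1/r^2,\qquad a_1(0)=a_2(0)=0 .
\]
Since $d\varphi$ is exact, $\zeta\,dz_2=df$ for some $f$, which is locally a function of $z_2$. Hence
\[
\varphi=x_0(t)+e^{i\theta}\big(r\,(z_1+a_1z_2+a_2f)+iz_2/r\big).
\]
This is the family of \cite[Theorem 3.1]{ST}. Its rank is at most 3 and it contains all affine solutions.

\begin{lemma}
Suppose that $\zeta$ is not constant on $U$. Then $\varphi$ is of shear type on $U\times I$ if and only if $\sigma(\cdot,t)\in\langle1,\zeta\rangle$ on $U$ for all $t\in I$.
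\label{shear}
\end{lemma}
\begin{proof}
If $d\varphi(\xi)=\gamma(t)$, then $\gamma'=\frac i2\zeta\gamma+\sigma\bar\gamma$ by \eqref{first}, so $\sigma\in\langle1,\zeta\rangle$.

Conversely let $\sigma=\sigma_0(t)+\sigma_1(t)\zeta$. Fix $t$ and consider the space of pairs $(c_1,c_2)\in\C^2$ for which $\zeta(c_1d\varphi+c_2d\bar\varphi)$ is closed. It has dimension at most one because $\zeta$ is not constant, and it is invariant under $(c_1,c_2)\mapsto(\bar c_2,\bar c_1)$. By \eqref{first} it contains $(i/2,\sigma_1)$, so $|\sigma_1|=1/2$. Then $q=|\sigma_0|^2+2\re(\bar\sigma_0\sigma_1)\zeta$, and by \eqref{second} the space also contains $(2\re(\bar\sigma_0\sigma_1),\sigma_1')$. Therefore
\[
\sigma_1'=-4i\sigma_1\re(\bar\sigma_0\sigma_1).
\]
Let $\gamma\ne0$ solve $\gamma'=\sigma_0\bar\gamma$, with $\gamma(0)$ chosen so that $y=\gamma-2i\sigma_1\bar\gamma$ vanishes at $t=0$. The last equation gives $y'=-2i\bar\sigma_0\sigma_1y$, so $y=0$ for all $t$. Consequently $\gamma'=\frac i2\zeta\gamma+\sigma\bar\gamma$ at every point of $U$. Define $\xi$ by $dw(\xi)=\gamma(0)$. Then $d\varphi(\xi)$ and $\gamma$ solve the same initial value problem, so they are equal.
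\end{proof}

\subsection{Oscillator type}
A solution is of oscillator type exactly when the coefficients of $d\varphi$ solve
\begin{equation}
y''=2i\omega y'+(\kappa+\omega^2)y .
\label{ode}
\end{equation}
The normal forms follow from the constancy of $\det(d\psi)$. We work near a given point.

If $\kappa=-\mu^2<0$, then $\psi=e^{i\mu t}g+e^{-i\mu t}h$ with $dg\wedge d\bar h=0$. One of $g,h$ is a local coordinate. Changing the sign of $\mu$ if necessary we take $z=g$, and obtain
\begin{equation}
\psi=e^{i\mu t}z+e^{-i\mu t}\overline{f(z)},\qquad f\text{ holomorphic}.
\label{ell}
\end{equation}

If $\kappa=\mu^2>0$, then $\psi=e^{\mu t}g+e^{-\mu t}h$, where $dg$ and $dh$ have rank one and different kernels. After a constant rotation the components $z_1=g^1$ and $z_2=h^2$ are coordinates, and
\begin{equation}
\psi=e^{\mu t}\big(z_1,f_1(z_1)\big)+e^{-\mu t}\big(f_2(z_2),z_2\big).
\label{hyp}
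\end{equation}

If $\kappa=0$, then $\psi=tg+h$ with $\det(dg)=0$. Suppose that $dg\ne0$ at the given point. After a constant rotation $g=(z_1,f_1(z_1))$, and the coefficient of $t$ in $\det(d\psi)$ gives $dz_1\wedge(dh^2-f_1'dh^1)=0$. Since $\det(dh)\neq0$, we can take $z_2=h^1$ as the second coordinate, and
\begin{equation}
\psi=t\big(z_1,f_1(z_1)\big)+\big(z_2,\,z_2f_1'(z_1)+f_2(z_1)\big).
\label{par}
\end{equation}

Up to a uniform rotation these are the elliptic, hyperbolic and parabolic families of \cite[Theorems 5.1, 5.3 and 5.4]{ST}. The coordinates in \eqref{par} do not exist at the zeros of $dg$, which is one reason for stating Theorem \ref{main} without coordinates.

\begin{lemma}
Suppose that $\zeta$ is not constant on $U$ and that $d\varphi_{tt}\in\langle d\varphi,d\varphi_t\rangle$ on $U$ for each $t\in I$. Then $\varphi$ is of oscillator type and $\sigma_t=2i\omega\sigma$. The second hypothesis holds if all $\alpha(z,\cdot)$ and $\beta(z,\cdot)$ lie in a two dimensional complex space $P$, and then $P$ is the solution space of \eqref{ode}.
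\label{osc}
\end{lemma}
\begin{proof}
Let $d\varphi_{tt}=c_1(t)d\varphi_t+c_0(t)d\varphi$. By \eqref{first} and \eqref{second},
\[
q=\tfrac i2c_1\zeta+c_0,\qquad \sigma_t=c_1\sigma .
\]
Since $q$ is real and $\zeta$ is not constant, $c_1$ is imaginary and $c_0$ is real. Then $|\sigma|^2$ is independent of time, hence so is $q$, and hence so are $c_0$ and $c_1$. This gives \eqref{ode}.

For the last claim write $d\varphi=g_1(t)\eta_1+g_2(t)\eta_2$, where $g_1,g_2$ is a basis of $P$. By \eqref{first} the forms $d\varphi$ and $d\varphi_t$ are linearly independent over the constants. So they span $\langle\eta_1,\eta_2\rangle$, which contains $d\varphi_{tt}$. As $\eta_1,\eta_2$ are independent, both $g_j$ solve \eqref{ode}.
\end{proof}

\begin{lemma}
Let $\varphi$ be of oscillator type, and let the real linear map $V(w)$ be the differential of $\psi_t(\cdot,0)$ with respect to $w$. Suppose that $V$ is constant on an open segment through $w_0$ whose direction $\nu$ is not an eigenvector of $V(w_0)$. Then $\varphi$ is affine near $w_0$.
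\label{cauchy}
\end{lemma}
\begin{proof}
The hypothesis implies $V(w_0)\ne0$, so one of \eqref{ell}--\eqref{par} applies. The maps $g$ and $h$ above are linear combinations of $\psi(\cdot,0)$ and $\psi_t(\cdot,0)$, so they are affine along the segment. In \eqref{ell} it follows that $f$ is affine. In \eqref{hyp} the kernels of $dz_1$ and $dz_2$ are eigenlines of $V$. Thus $z_1$ and $z_2$ are both nonconstant on the segment, and $f_1,f_2$ are affine. In \eqref{par} the kernel of $dz_1$ is an eigenline, so first $f_1$ and then $f_2$ is affine.
\end{proof}

\subsection{Reduction to a short time interval}
For an open interval $J\subset I$, let $T$ be the complex span of the columns of $A$, regarded as functions $J\to\C$. We call $J$ \emph{tame} if no nonzero element of $T$ vanishes on a subinterval. Every interval contains a tame one, namely a subinterval on which $\dim T$ is minimal. Sections 4--7 are devoted to the following statement.

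\begin{theorem}
Let $J$ be tame and $z_0\in D$. Then $z_0$ has a neighborhood $U_J$ such that $\varphi$ is of shear type or of oscillator type on $U_J\times J$. If $\zeta$ is constant near $z_0$, we can choose $U_J$ so that $\varphi$ is affine on $U_J\times J$.
\label{short}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{short}]
The functions $1$, $\zeta$, $\sigma(\cdot,t)$ and the coefficients of $d\varphi(\cdot,t)$, for all $t\in I$, span a finite dimensional space. Indeed, $\sigma$ is a combination of the minors of $dv$ divided by $\det(d\varphi)$. Choose a connected neighborhood $U$ of $z_0$ so small that each element of this space which vanishes near $z_0$ vanishes on $U$. If $v$ is real analytic, $U=D$ has this property.

If $\zeta$ is constant on $U$, then by Theorem \ref{short} the function $\sigma(\cdot,t)$ is constant on $U$ for a dense set of times, hence for all times. By \eqref{first} the solution is affine.

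Otherwise $d\varphi$ and $d\varphi_t$ are linearly independent for each $t$, so both of the sets
\[
I_1=\{t:\sigma\in\langle1,\zeta\rangle\text{ on }U\},\qquad I_2=\{t:d\varphi_{tt}\in\langle d\varphi,d\varphi_t\rangle\text{ on }U\}
\]
are closed in $I$. Their union is dense by Theorem \ref{short} and the choice of $U$, so it equals $I$. On a component of $I\setminus I_1$, Lemma \ref{osc} gives $\sigma(\cdot,t)=e^{2i\omega(t-t_1)}\sigma(\cdot,t_1)$. Hence such a component has no endpoint in $I_1$, and therefore no endpoint in $I$. Thus $I_1=I$ or $I_2=I$, and Lemma \ref{shear} or Lemma \ref{osc} applies.
\end{proof}

\section{The time dependence}

From now on $J$ is tame and contains $0$, and $w_0=\varphi(z_0,0)$. Let $K\subset\R\times T\times T$ be the real algebraic set of triples $(\zeta,\alpha,\beta)$ which satisfy \eqref{K}. Near $w_0$ the solution defines a continuous map
\[
F:w\mapsto\big(\zeta(w),\alpha(w,\cdot),\beta(w,\cdot)\big)\in K,\qquad F(w_0)=(\zeta_0,\alpha_0,\beta_0).
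\]
The set $K$ is invariant under $\beta\mapsto c\beta$ with $|c|=1$, and the tensor $\beta\otimes\bar\beta$ determines $\beta$ up to such a factor.

\begin{theorem}
For each fixed $\zeta$, the pair $(\alpha,\beta\otimes\bar\beta)$ takes only finitely many values on $K$.
\label{finite}
\end{theorem}
\begin{proof}
Put $\lambda=i\zeta/2$. Consider the complex algebraic set $Z$ of matrix functions
\[
M=\begin{pmatrix}\alpha&\beta\\ \tilde\beta&\tilde\alpha\end{pmatrix},\qquad \alpha,\beta\in T,\quad\tilde\alpha,\tilde\beta\in\bar T,
\]
with $M(0)=\mathrm{Id}$, $\det M=1$ and $\alpha_t\tilde\alpha-\beta_t\tilde\beta=\lambda$. The rows $x,y$ of such a matrix satisfy
\begin{equation}
x_t=\lambda x+\sigma y,\qquad y_t=\tau x-\lambda y,
\label{rows}
\end{equation}
where $\sigma=\alpha\beta_t-\beta\alpha_t$ and $\tau=\tilde\alpha\tilde\beta_t-\tilde\beta\tilde\alpha_t$. It suffices to show that $\alpha$ and $\beta\otimes\tilde\beta$ are constant on every irreducible curve in $Z$, for then they are constant on each irreducible component of $Z$.

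Take any point of the smooth compactification of such a curve, with local parameter $s$. Then $x=s^m(x_*+O(s))$ and $y=s^n(y_*+O(s))$ for some integers $m,n$ and nonzero $x_*\in T^2$, $y_*\in\bar T^2$. Since $J$ is tame, $y_*(t)\ne0$ for a dense set of times, and at these times \eqref{rows} gives $\sigma=O(s^{m-n})$. Now $\sigma$ is a meromorphic function of $s$ with values in a finite dimensional space of continuous functions of $t$. So its Laurent coefficients of order less than $m-n$ vanish identically, and the estimate holds locally uniformly in $t$. In the same way $\tau=O(s^{n-m})$.

Let $\Delta=\operatorname{diag}(s^{-m},s^{-n})$. The matrix $\Delta M\Delta^{-1}$ equals the identity at $t=0$ and solves a linear ODE with coefficient matrix
\[
\begin{pmatrix}\lambda&s^{n-m}\sigma\\ s^{m-n}\tau&-\lambda\end{pmatrix},
\]
which is bounded as $s\to0$. By Gronwall's inequality $\alpha$, $s^{n-m}\beta$ and $s^{m-n}\tilde\beta$ are bounded. So $\alpha$ and $\beta\otimes\tilde\beta$ have no poles on the compact curve, and they are constant.
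\end{proof}

Apply Section \ref{semi} to the image of $K$ under $(\zeta,\alpha,\beta)\mapsto(\zeta,\alpha,\beta\otimes\bar\beta)$, near the image of $F(w_0)$. On none of the resulting graphs can $\beta$ vanish identically, since $T$ would then contain $\alpha=e^{i\zeta t/2}$ for infinitely many $\zeta$. So for small $\varepsilon$ each graph has a time $t_1$ such that $\beta(t_1)$ never vanishes on it, and $b=\beta\,\overline{\beta(t_1)}/|\beta(t_1)|$ is a Nash function of $\zeta$. We have proved the following.

\begin{lemma}
For every small $\varepsilon$, some neighborhood of $F(w_0)$ in $K$ is the disjoint union of the set $K_0=\{(\zeta_0,\alpha_0,c\beta_0):|c|=1\}$ and finitely many \emph{sheets}
\[
\Sigma=\big\{\big(\zeta,\alpha(\zeta),c\,b(\zeta)\big):\ \zeta\in L,\ |c|=1\big\}.
\]
Here $L$ is $(\zeta_0-\varepsilon,\zeta_0)$ or $(\zeta_0,\zeta_0+\varepsilon)$, the maps $\alpha,b:L\to T$ are Nash, and $b$ never vanishes.
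\label{sheets}
\end{lemma}

We fix $\varepsilon$ so small that on each sheet each of the following semialgebraic conditions holds either for all $\zeta\in L$ or for none:
\begin{itemize}
\item[(A)] $b$ and $b_\zeta$ are linearly dependent in $T$;
\item[(B)] $\alpha_\zeta=m(b_\zeta+\ell b)$ for some $m,\ell\in\C$ with $|m|=1$ and $\re\ell=0$.
\end{itemize}

\section{The spatial dependence}

In this section $W$ is a connected open set on which $\zeta$ is not constant and which $F$ maps into one sheet. Thus $\varphi$ is a $C^1$ map $W\to T$ with
\begin{equation}
d\varphi=\alpha(\zeta)\,dw+c\,b(\zeta)\,d\bar w,
\label{incl}
\end{equation}
where $\zeta$ and $c$ are continuous on $W$ and $|c|=1$.

\begin{theorem}
\begin{enumerate}
\item If (A) holds, then all $\alpha(\zeta)$ and $b(\zeta)$ lie in the solution space of one equation \eqref{ode}. We call the sheet an \emph{oscillator sheet}.
\item If (A) fails, then after multiplying $b$ by a function of $\zeta$ of modulus one we have
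\begin{equation}
\alpha=G+b,\qquad b=b_0+(\zeta-\zeta_0)b_1,\qquad b_1=\frac i2\,G\int_0^t|G|^{-2},
\label{line}
\end{equation}
where $G,b_0,b_1\in T$ are linearly independent. Moreover $c$ is constant on $W$, and $\zeta$ is constant on the segments in $W$ whose direction $\nu$ satisfies $\nu+c\bar\nu=0$. We call the sheet a \emph{shear sheet}.
\end{enumerate}
\label{sheet-th}
\end{theorem}

We need two lemmas. The first is a standard estimate for differential inclusions, compare \cite{Mu}; we include its short proof.

\begin{lemma}
Let $f:W\to\R^n$ be $C^1$, and suppose that $df$ takes values in a smooth submanifold of $\R^{n\times2}$ whose tangent spaces contain no matrices of rank one. Then $df\in H^1_{\rm loc}$.
\label{reg}
\end{lemma}
\begin{proof}
Fix a point $w_1$ and let $\pi$ be the orthogonal projection onto the normal space at $df(w_1)$. For some $\delta>0$ we have $|\pi(a\otimes\xi)|\ge2\delta|a||\xi|$ for all $\xi\in\R^2$ and $a\in\R^n$, hence also for $a\in\C^n$. By Plancherel's theorem $\|\pi\,dg\|_2\ge2\delta\|dg\|_2$ for compactly supported $g\in C^1$. Near $w_1$ the difference quotients $f^h$ are bounded and satisfy $|\pi\,df^h|\le\delta|df^h|$ for small $h$. Taking $g=\chi f^h$ with a cutoff function $\chi$ gives $\delta\|\chi\,df^h\|_2\le(1+2\delta)\|f^hd\chi\|_2$, which is bounded as $h\to0$.
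\end{proof}

\begin{lemma}
Suppose that (A) fails. After multiplying $b$ by a Nash function of modulus one we have
\begin{equation}
\alpha_\zeta=b_\zeta+\ell b,
\label{rel}
\end{equation}
where $\ell$ is a Nash function, and either $\ell\equiv0$ or $\ell/\bar\ell$ is constant.
\label{ratio}
\end{lemma}
\begin{proof}
Suppose first that $\alpha_\zeta=m(b_\zeta+\ell b)$ on $L$ with $|m|=1$. By Cramer's rule $m$ and $\ell$ are Nash functions determined by the sheet. Replacing $b$ by $mb$ and $c$ by $c/m$ gives \eqref{rel}, with $\ell$ changed by the imaginary function $-m'/m$. This proves the lemma when (B) holds.

Now let (B) fail, and write locally $c=e^{i\vartheta}$. The real linear maps $\C\to T$ in \eqref{incl} form a smooth surface with coordinates $\zeta,\vartheta$. Its tangent vectors are the maps
\[
\nu\mapsto \dot\zeta\,\alpha_\zeta\,\nu+c\,(\dot\zeta\,b_\zeta+i\dot\vartheta\,b)\,\bar\nu,\qquad \dot\zeta,\dot\vartheta\in\R .
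\]
If a nonzero tangent vector had a nontrivial kernel, then $\dot\zeta\ne0$ and (B) would hold. So $\zeta,c\in H^1_{\rm loc}$ by Lemma \ref{reg}. Since \eqref{incl} is closed,
\begin{equation}
\alpha_\zeta\,\zeta_{\bar w}=c\,\zeta_w\,b_\zeta+c_w\,b\qquad\text{almost everywhere.}
\label{closed}
\end{equation}
The gradient of $\zeta$ is nonzero on a set of positive measure and vanishes almost everywhere on each level set. As $|\zeta_w|=|\zeta_{\bar w}|$, we get a relation $\alpha_\zeta=m(b_\zeta+\ell b)$ with $|m|=1$ for infinitely many values of $\zeta$, and hence on all of $L$. We normalize as above. Since (B) fails, $\re\ell$ never vanishes.

Comparing \eqref{rel} and \eqref{closed} gives $\zeta_{\bar w}=c\zeta_w$ and $c_w=\ell\zeta_{\bar w}$, so that $i\vartheta_w=\ell\zeta_w$. Let $\Pi$ be a primitive of $\ell$. Then $f=\overline{\Pi(\zeta)}+i\vartheta$ is holomorphic by Weyl's lemma. Since $\re f=\re\Pi(\zeta)$, the function $\zeta$ is smooth and $f'=2(\re\ell)\zeta_w$. Near a point where $\zeta_w\neq0$ we therefore have $c=\overline{f'}/f'$, and
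\[
-\frac{f''}{f'}=\frac{c_w}{c}=\ell\zeta_w=\frac{\ell}{\re\ell}\,\frac{f'}{2}.
\]
Thus $\ell/\re\ell$ is a holomorphic function of $w$ with real part $1$, so it is constant. Hence $\ell/\bar\ell$ is constant on a subinterval of $L$, and so on $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sheet-th}]
If (A) holds, all $b(\zeta)$ lie on one line $\langle g\rangle$. Let $\Lambda$ be a linear functional on $T$ with $\Lambda g=0$. By \eqref{incl} the function $\Lambda\varphi$ is holomorphic. Its derivative $\Lambda\alpha(\zeta)$ takes values on a smooth curve, so it is constant. Hence $\alpha(\zeta)$ is constant modulo $g$, first on the interval $\zeta(W)$ and then on $L$. So the $\alpha(\zeta)$ and $b(\zeta)$ span a two dimensional space, and Lemma \ref{osc} applies.

Let (A) fail. Normalize as in Lemma \ref{ratio} and put $G=\alpha-b$ and $H=\bar G$. Then $G_\zeta=\ell b$ and $G|_{t=0}=1$, and \eqref{K} becomes
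\begin{equation}
GH+Hb+G\bar b=1,\qquad G_tH+Hb_t+G_t\bar b=\tfrac i2\,\zeta .
\label{GH}
\end{equation}

Suppose that $\ell\not\equiv0$. Put $\eta=\ell\,d\zeta$ and $\varrho=\ell/\bar\ell$, so that $b=dG/\eta$ and $\bar b=\varrho\,dH/\eta$. We may regard $\zeta$, $\ell$ and all $G(\cdot,t)$, $H(\cdot,t)$ as meromorphic functions on one compact Riemann surface. Then \eqref{GH} is the system \eqref{bil} below, with $\lambda=i\zeta/2$. Since $J$ is tame, the span $E$ of the functions $G(\cdot,t)$ is the same for every subinterval of $J$. It contains $1$, and $dE$ has dimension at least two because (A) fails. So $\dim E\ge3$, and the same holds for $H$. This contradicts Theorem \ref{surface}, which is proved independently in the next section.

Hence $\ell\equiv0$ and $G$ depends only on time. The first equation in \eqref{GH} shows that $G$ never vanishes and that $b_\zeta=iyG$ with $y$ real. Differentiating the second with respect to $\zeta$ gives $y_t|G|^2=1/2$. Since $y=0$ at $t=0$, we obtain \eqref{line}. The functions $b_0,b_1$ are independent because (A) fails, and they vanish at $t=0$ while $G$ does not. Finally
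\[
d\varphi=G\,dw+\big(b_0+(\zeta-\zeta_0)b_1\big)(dw+c\,d\bar w),
\]
so both $dw+c\,d\bar w$ and $\zeta(dw+c\,d\bar w)$ are closed. The first condition says that $c$ is antiholomorphic, hence constant since $|c|=1$. The second says that the derivative of $\zeta$ in the direction $\nu$ vanishes.
\end{proof}

\section{An equation on a compact Riemann surface}

Let $C$ be a compact connected Riemann surface, $\eta\ne0$ a meromorphic differential, $\lambda$ a meromorphic function and $\varrho$ a constant with $|\varrho|=1$. In this section $d$ is the differential on $C$. Put
\[
B(g,h)=gh\,\eta+h\,dg+\varrho\,g\,dh .
\]

\begin{theorem}
Let $E,\tilde E$ be finite dimensional spaces of meromorphic functions on $C$. Let $G:J\to E$ and $H:J\to\tilde E$ be $C^1$ curves which span these spaces on every subinterval. If
\begin{equation}
B(G,H)=\eta\qquad\text{and}\qquad B(G_t,H)=\lambda\eta,
\label{bil}
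\end{equation}
then $\dim E\le2$ or $\dim\tilde E\le2$.
\label{surface}
\end{theorem}

We suppose that both dimensions are at least 3 and look for a contradiction. We may shrink $J$ freely. In particular we can make $G$ and $H$ avoid any finite number of proper subspaces.

\begin{lemma}
We may assume that $E$ and $\tilde E$ contain the constants and replace \eqref{bil} by
\begin{equation}
H\,dG+\varrho\,G\,dH=\Omega,\qquad H\,dG_t+\varrho\,G_t\,dH=\lambda\Omega,
\label{red}
\end{equation}
where $\Omega\ne0$ is independent of time.
\end{lemma}
\begin{proof}
Suppose that $B(g,h)\neq0$ for all nonzero $g\in E$ and $h\in\tilde E$. Then $\|B(g,h)\|\ge\delta\|g\|\|h\|$ for some $\delta>0$. So the complex algebraic set $\{g\otimes h:B(g,h)=\eta\}$ is bounded, and hence finite. Then $G\otimes H$ is constant and $\dim E=1$. Thus $B(g,h)=0$ for some nonzero $g,h$. Replace $G$ by $G/g$ and $H$ by $H/h$, and put $\Omega=\eta/(gh)$.
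\end{proof}

\subsection{Case $\varrho=-1$}
This case is the finiteness of the Wronski map, compare \cite{EH}. The linear map $g\wedge h\mapsto h\,dg-g\,dh$ on $\Lambda^2(E+\tilde E)$ vanishes on no nonzero decomposable element. So the decomposable elements with image $\Omega$ form a bounded algebraic set, which is finite. Thus $G\wedge H$ is a nonzero constant and $\dim E\le2$.

\subsection{Case $\varrho=1$}
Here \eqref{red} integrates to
\[
GH=R+a(t),\qquad G_tH=\Gamma+\gamma(t),
\]
where $R,\Gamma$ are meromorphic and $R$ is not constant. Let $C'$ be the Riemann surface of the field $\C(R,\Gamma)$ and $\pi:C\to C'$ the natural map. Let $S\subset C$ be a finite set containing the poles of all elements of $E$ and $\tilde E$, the critical points of $R$, and the preimages of those points of $C'$ that are not determined by the value of $(R,\Gamma)$. Shrink $J$ so that at each point of $S$ the order of $G(t)$ is the least order occurring in $E$.

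If $a$ is constant, we add the zeros of $R+a$ to $S$ and shrink $J$ again. Then the divisor of $G(t)$ is constant and $\dim E=1$. So we may assume that $a'\ne0$ and $-a(t)\notin R(S)$ on $J$.

The zeros of $R+a$ are then simple, and at each of them exactly one of $G,H$ vanishes. If $H=0$ then $\Gamma+\gamma=0$. If $G=0$ then $\Gamma+\gamma=(GH)_t=a'$. Hence the zeros of $G(t)$ outside $S$ are simple, and they are exactly the points where $(R,\Gamma)=(-a,a'-\gamma)$. Their number does not depend on $t$, and it is positive since $\dim E>1$. So they form the fiber of $\pi$ over a single point $p(t)\in C'$, and $\pi$ is unramified there.

The function $G_t/G=(\Gamma+\gamma)/(R+a)$ is holomorphic at the points of $S$, because $G_t\in E$. As a function on $C'$ it thus has exactly one pole, a simple one at $p(t)$. Therefore $C'$ is the Riemann sphere. For fixed $t_1$ the quotient $G(t)/G(t_1)$ has divisor $\pi^*(p(t)-p(t_1))$, so it is the pullback of a function on the sphere with at most a simple pole at $p(t_1)$. Such functions form a two dimensional space, and $\dim E\le2$.

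\subsection{Case $\varrho\notin\R$}
Put $X=G_t/G$, $Y=H_t/H$ and
\[
\Theta=\frac{\Omega}{GH}=\frac{dG}G+\varrho\,\frac{dH}H .
\]
The second equation in \eqref{red}, together with the time derivative of the first, gives
\begin{equation}
dX=(\lambda-X)\Theta,\qquad \varrho\,dY=-(\lambda+Y)\Theta .
\label{XY}
\end{equation}
Let $S$ be the set of poles of the elements of $E$ and $\tilde E$. By an exponential polynomial we mean a finite sum of terms $t^me^{\mu t}g$ with $\mu\in\C$ and $g$ independent of time.

\begin{lemma}
After shrinking $J$, the curves $G$ and $H$ are exponential polynomials.
\end{lemma}
\begin{proof}
Let $p\in S$ have local coordinate $s$, and let $n_1,n_2\ge0$ be the largest pole orders at $p$ in $E$ and $\tilde E$. We may assume that $G(t)$ and $H(t)$ have exactly the orders $-n_1$ and $-n_2$, for all $t\in J$ and all $p\in S$. Write
\[
G=s^{-n_1}\exp\sum_{j\ge0}x_j(t)s^j,\qquad H=s^{-n_2}\exp\sum_{j\ge0}y_j(t)s^j .
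\]
Then $X=\sum x_j's^j$ and $Y=\sum y_j's^j$, and with $n=n_1+\varrho n_2\ne0$ we have
\[
\Theta=\Big(-n+\sum_{j\ge1}j(x_j+\varrho y_j)s^j\Big)\frac{ds}s .
\]
By \eqref{XY} the function $\lambda$ is holomorphic at $p$ and $x_0'=-y_0'=\lambda(p)$. For $j\ge1$ the coefficient of $s^{j-1}ds$ in \eqref{XY} expresses
\[
(j-n)\,x_j'\qquad\text{and}\qquad(\varrho j-n)\,y_j'
\]
as polynomials with constant coefficients in $x_i,y_i,x_i',y_i'$, where $1\le i<j$. Since $\varrho$ is not real, neither factor vanishes for $1\le j<n_1+n_2$. By induction $x_j$ and $y_j$ are polynomials in $t$ for these $j$.

Hence the Laurent coefficients of $G$ at $p$ of orders $-n_1,\dots,n_2-1$ are exponential polynomials. As $p$ runs through $S$ these include all the principal parts. They also include one constant term, since $n_2>0$ at some point. These data determine an element of $E$ linearly, so $G$ is an exponential polynomial. The argument for $H$ is the same.
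\end{proof}

So $G$ and $H$ extend to all $t\in\C$, and the equations remain valid.

\begin{lemma}
The tensor $dG\otimes H$ is a polynomial in $t$ of degree at most one.
\end{lemma}
\begin{proof}
Along all but finitely many rays $t\to\infty$ in $\C$, one term dominates in each of $G$ and $H$:
\[
G=t^{m_1}e^{\mu_1t}\big(g+o(1)\big),\qquad H=t^{m_2}e^{\mu_2t}\big(h+o(1)\big),\qquad \|G_t\|=O(\|G\|),
\]
with $g,h\neq0$. We claim that $dG\otimes H=O(|t|)$ on such a ray. Put $N=|t^{m_1+m_2}e^{(\mu_1+\mu_2)t}|$. The claim is clear if $N=O(|t|)$.

Otherwise $N$ grows exponentially or equals $|t|^j$ with $j\ge2$. Dividing the first equation in \eqref{red} by $t^{m_1+m_2}e^{(\mu_1+\mu_2)t}$ and passing to the limit gives $dg/g+\varrho\,dh/h=0$. Taking residues, $\operatorname{ord}g+\varrho\operatorname{ord}h=0$ at every point. As $\varrho$ is not real, $g$ and $h$ are constants.

Fix a point of $C\setminus S$ which is not a pole of $\lambda$. At this point $dG/G\to0$, $X=O(1)$ and $\Theta=O(1/N)$. By \eqref{XY},
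\[
\partial_t(dG/G)=dX=O(1/N).
\]
Integrating from infinity gives $dG/G=O(|t|/N)$, that is, $|dG|\,\|H\|=O(|t|)$. An element of $dE$ is determined by its values at finitely many such points, so the claim follows.

An exponential polynomial which is $O(|t|)$ on all but finitely many rays has no nonzero exponents and has degree at most one.
\end{proof}

Thus $dG\otimes H$ moves on a straight line of tensors of rank at most one. A sum $g_1\otimes h_1+g_2\otimes h_2$ has rank two when both pairs $g_1,g_2$ and $h_1,h_2$ are independent. So one of the two factors keeps a fixed direction along the line. If it is $dG$, then $\dim E\le2$, and if it is $H$, then $\dim\tilde E=1$. This completes the proof of Theorem \ref{surface}.

\section{Joining the sheets}

We now prove Theorem \ref{short}. If $\zeta$ is constant near $w_0$, then $F$ maps a neighborhood into $K_0$. There $\alpha=\alpha_0$, so for each $t$ the function $\beta$ is antiholomorphic. Its modulus is constant, so it is constant and $\varphi$ is affine.

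From now on $\zeta$ is not constant in any neighborhood of $w_0$. Let $U$ be a disc centered at $w_0$ which $F$ maps into the neighborhood of Lemma \ref{sheets}. We say that a sheet \emph{occurs} if it meets $F(U)$. Shrinking $U$, we may assume that each sheet which occurs does so at points arbitrarily close to $w_0$.

Every component $W$ of $\{w\in U:\zeta\ne\zeta_0\}$ is mapped into one sheet. It has a boundary point where $\zeta=\zeta_0$, so $\zeta$ is not constant on $W$, and Theorem \ref{sheet-th} applies. Letting $w\to w_0$ we obtain the following for the sheets that occur.
\begin{itemize}
\item The solution space $P$ of an oscillator sheet contains $\alpha_0$ and $\beta_0$.
\item On a shear sheet $c$ tends to a limit $c_0$, and $\alpha_0=G+b_0$, $\beta_0=c_0b_0\ne0$.
\end{itemize}

\subsection{Case $\beta_0=0$}
Only oscillator sheets occur, and $\alpha_0=e^{i\omega_0t}$ with $\omega_0=\zeta_0/2$. The characteristic roots of \eqref{ode} have an imaginary sum. So the distinct solution spaces that occur are $P_j=\langle\alpha_0,g_j\rangle$, where
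\[
g_j=t\alpha_0\qquad\text{or}\qquad g_j=e^{i\omega_jt}-\alpha_0,\quad\omega_j\in\R\setminus\{\omega_0\}.
\]
The functions $\alpha_0,g_1,g_2,\dots$ are linearly independent. Since $\alpha-\alpha_0$ and $\beta$ vanish at $t=0$, we have
\[
d\varphi=\alpha_0\,dw+\sum_jg_j\,df_j
\]
with $f_j\in C^1(U)$. Here $df_j$ is nonzero exactly at the points that are mapped into a sheet with solution space $P_j$.

If only one space occurs we are done. Otherwise some $g_j$ is of the second kind. Where $df_j\ne0$ we then have $d\varphi=e^{i\omega_0t}d(w-f_j)+e^{i\omega_jt}df_j$, and the constancy of the determinant gives $d(w-f_j)\wedge d\bar f_j=0$. This equation is trivially true at the other points. Since $df_j(w_0)=0$, the function $w-f_j$ is a coordinate near $w_0$, and $\bar f_j$ is a nonconstant holomorphic function of it. So $df_j\ne0$ on a dense subset of a neighborhood of $w_0$, and no other space can occur. Hence $\varphi$ is of oscillator type.

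\subsection{Case $\beta_0\ne0$}
Put $P=\langle\alpha_0,\beta_0\rangle$. This space is two dimensional, and $\alpha,\beta\in P$ at every point of $U$ that is not mapped into a shear sheet. If no shear sheet occurs, $\varphi$ is of oscillator type by Lemma \ref{osc}. So suppose that one occurs. We show that $\varphi$ is of shear type near $w_0$.

Let $W$ be a component mapped into a shear sheet. On the segments of Theorem \ref{sheet-th} the vorticity is constant and different from $\zeta_0$, so they cannot end inside $U$. Thus $W$ is a union of parallel chords of $U$, on each of which $F$ is constant. Take such chords through points tending to $w_0$. In the limit we find that
\begin{equation}
F=F(w_0)\ \text{ on the diameter of }U\text{ with direction }\nu,\qquad \nu+c_0\bar\nu=0 .
\label{diam}
\end{equation}
If two shear sheets had different values of $c_0$, some of their chords would cross, which is impossible because the sheets are disjoint. Hence all shear sheets that occur have the same $c_0$. They therefore have the same $b_0=\beta_0/c_0$, the same $G=\alpha_0-b_0$ and the same $b_1$.

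We have $P=\langle G,b_0\rangle$, so $b_1\notin P$. Choose a linear projection $\pi:T\to P$ with $\pi b_1=0$, and put $\tilde\varphi=\pi\varphi$. At the points mapped into a shear sheet
\begin{equation}
d\tilde\varphi=\alpha_0\,dw+c\,b_0\,d\bar w,
\label{proj}
\end{equation}
which corresponds to a point of $K_0$. At all other points $d\tilde\varphi=d\varphi$. So $\tilde\varphi$ satisfies \eqref{K} and is again a solution.

We claim that $\tilde\varphi$ is affine near $w_0$. If its vorticity is constant on $U$, this follows as at the beginning of the section. Otherwise it is of oscillator type by Lemma \ref{osc}, and $P$ is the solution space of \eqref{ode}. Let $V$ be as in Lemma \ref{cauchy}, for $\tilde\varphi$. By \eqref{diam} it is constant on a segment with direction $\nu$. Suppose that $V(w_0)\nu=\mu\nu$ with $\mu$ real. The normal forms \eqref{ell}--\eqref{par} show that then $\mu^2=\kappa$. As $d\tilde\varphi(\nu)=G\nu$ at $w_0$, we get $G=e^{(i\omega+\mu)t}$. But now
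\[
b_1=\frac i2\,e^{(i\omega+\mu)t}\int_0^te^{-2\mu s}\,ds
\]
solves \eqref{ode}, contrary to $b_1\notin P$. So $\nu$ is not an eigenvector, and Lemma \ref{cauchy} proves the claim.

Thus $d\tilde\varphi=\alpha_0\,dw+\beta_0\,d\bar w$ near $w_0$. In this neighborhood $c=c_0$ at the points mapped into a shear sheet, by \eqref{proj}, and $F=F(w_0)$ at the other points. In both cases $d\varphi(\nu)=G\nu$, so $\varphi$ is of shear type. This proves Theorem \ref{short} and with it Theorem \ref{main}.

\section{Sharpness}

Finally we show that the global statement of Theorem \ref{main} does not extend to smooth maps, and that the local statement does not extend to Lipschitz maps.

\begin{theorem}
For every $k\ge2$ there is a $C^\infty$ solution of the form \eqref{sep} on the unit disc, defined for all $t\in\R$ and injective for each $t$, whose rank is exactly $k$.
\end{theorem}
\begin{proof}
Let $M(t)=\operatorname{diag}(e^t,e^{-t})$. Choose distinct angles $\theta_1,\dots,\theta_{k-2}\in(0,\pi/2)$, and put $\nu_j=(\cos\theta_j,\sin\theta_j)$ and $n_j=(-\sin\theta_j,\cos\theta_j)$. Take $\varepsilon$ so small that the caps $\{z:n_j\cdot z\ge1-\varepsilon\}$ of the disc are disjoint. Let $f(s)$ be smooth, zero for $s\le1-\varepsilon$ and positive for $s>1-\varepsilon$. Put
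\[
\varphi=M(t)\Big(z+\sum_{j=1}^{k-2}a_j(t)f(n_j\cdot z)\,\nu_j\Big),\qquad a_j(t)=-\int_0^t|M(s)\nu_j|^{-2}ds .
\]
Near each point at most one term of the sum is present. One computes that $\det(d\varphi)=1$ and $\zeta=\sum_jf'(n_j\cdot z)$, so $\varphi$ is a solution. The functions $a_j$ are bounded on $\R$, so $\varphi(\cdot,t)$ is injective for all $t$ if $f'$ is small enough.

The functions $1,z_1,z_2,f(n_j\cdot z)$ are linearly independent. So are the $k$ functions of time given by the columns of $M$ and the $a_jM\nu_j$. Indeed a relation between them implies $\sum c_ja_j'\nu_j=0$, while the $a_j'$ have different complex poles, at $e^{4t}=-\tan^2\theta_j$. Hence the rank is $k$.
\end{proof}

The second example is one of the scale invariant flows with piecewise constant vorticity studied by Elgindi and Jeong \cite{EJ,EJ2}.

\begin{theorem}
There is a map $\varphi=A(t)v(z)$, analytic in $t$ and bi-Lipschitz in $z$, which satisfies \eqref{first} almost everywhere and is of neither type in any neighborhood of the origin.
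\end{theorem}
\begin{proof}
We divide the plane by twelve moving rays, spanned by vectors $\gamma_j(t)$ with $\gamma_{j+3}=i\gamma_j$ and $\gamma_j(0)=e^{i\pi j/6}$. Between $\gamma_j$ and $\gamma_{j+1}$ let $u=\frac i2\zeta_jx+\sigma_j\bar x$, where $\zeta_j=0,4,8$ for $j\equiv0,1,2\pmod 3$. The field $u$ is continuous and has fourfold symmetry if
\[
\sigma_j-\sigma_{j-1}=-\tfrac i2(\zeta_j-\zeta_{j-1})\,\gamma_j/\bar\gamma_j,\qquad\sigma_{j+3}=-\sigma_j .
\]
These equations determine the $\sigma_j$ in terms of the $\gamma_j$. So $\gamma_j'=u(\gamma_j)$ is an analytic ODE, which we solve for small $t$. The flow map is linear on each initial sector and sends $\gamma_j(0)$ to $\gamma_j(t)$. It is therefore bi-Lipschitz, has the form $A(t)v(z)$, and satisfies \eqref{first} off the rays.

At $t=0$ we find $|\sigma_j|^2=7,1,7$, and hence $q=7,-3,-9$ for $\zeta=0,4,8$. So $q$ is not an affine function of $\zeta$ near the origin. But it is affine for both types: $q=|\gamma'/\gamma-i\zeta/2|^2-\zeta^2/4$ if $d\varphi(\xi)=\gamma(t)$, and $q=\kappa+\omega^2-\omega\zeta$ for the oscillator type.
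\end{proof}

\end{document}
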